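\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\title{A Short Proof of the Ekrem--Ulukus Outer Bound\\ for the Vector Gaussian CEO Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bSig}{\bm{\Sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
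\maketitle

\begin{abstract}
In the vector Gaussian CEO problem, several agents separately
compress noisy copies of a Gaussian vector source, and a decoder
must estimate the source subject to a bound on its error
covariance. Ekrem and Ulukus found an outer bound on the achievable
rates by combining the Wagner--Anantharam converse with three
results on Fisher information matrices. We give a short,
self-contained proof of their bound. We work directly with a code
and use one linear combination of the source and the noises, chosen
to be independent of the observations. Correlating it with the
estimation error gives the distortion constraint. Correlating it
with a quantile transform of each source coordinate gives the rate
constraints. Beyond textbook properties of entropy, the argument
needs one integration by parts on the real line. It also applies
directly to arbitrary observation matrices.
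\end{abstract}

\section{Introduction}

We consider $L$ agents, each of which sees the same Gaussian vector
source in independent Gaussian noise. Without cooperating, they send
finite-rate messages to a decoder, the CEO, whose error covariance
must lie below a given matrix. The vector Gaussian CEO problem asks
which rates make this possible.

The problem was posed for discrete sources in~\cite{BZV} and for a
scalar Gaussian source in~\cite{VB}. The scalar Gaussian rate region
was found in~\cite{Oohama,PTR}, with converses based on the entropy
power inequality. An estimation-theoretic converse for the sum rate
was later given in~\cite{WCW}.

For vector sources and any number of agents, Ekrem and
Ulukus~\cite{EU} proved an explicit outer bound. They start from the
single-letter converse of Wagner and Anantharam~\cite{WA} and
evaluate it using Fisher information matrices. Wang and
Chen~\cite{WC} independently reached essentially the same bound
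through an extremal inequality. The first method was later applied
to logarithmic loss in~\cite{UEZ}, and the second was extended to
the trace constraint in~\cite{XW}.

In this paper, we prove the main theorem of~\cite{EU} by a more
elementary route. The idea is visible for one agent. If the source
$X$ and the noise $N$ have unit variance, then $V=X-N$ is independent
of the observation $X+N$, and hence of the message $B$, while
$E[VX]=1$. When we correlate $V$ with a function of $(X,B)$, we may
replace $V$ by $X-E[N|X,B]$, whose variance is
$2-\mathrm{mmse}(N|X,B)$. The Cauchy--Schwarz inequality then bounds
the correlation. Two choices of the function give the two
constraints of the theorem, and the same computation works for
vectors, blocks and many agents.

\section{Problem Statement and the Main Result}
\label{sec:model}

We write a block of $n$ source vectors as an $M\times n$ matrix
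$\bX$, whose columns $\bX_i$ are i.i.d.\
$\mathcal{N}(\bzero,\bK_X)$. Agent $\ell\in\cL=\{1,\ldots,L\}$
observes
\begin{align}
\bY_\ell=\bX+\bN_\ell \label{model}
\end{align}
where the columns of $\bN_\ell$ are i.i.d.\
$\mathcal{N}(\bzero,\bSig_\ell)$. The matrices
$\bX,\bN_1,\ldots,\bN_L$ are independent, and
$\bK_X,\bSig_\ell\succ\bzero$. For random matrices with $n$ columns,
we denote time-averaged second moments by
\begin{align}
\av{\mathbf{A},\mathbf{C}}=\frac1n E\big[\mathbf{A}\mathbf{C}^\top\big]
=\frac1n\sum_{i=1}^nE\big[\mathbf{A}_i\mathbf{C}_i^\top\big],
\qquad \av{\mathbf{A}}=\av{\mathbf{A},\mathbf{A}}.
\end{align}
Logarithms are in base $2$, $\log^+x=\max(\log x,0)$, and $|\cdot|$
denotes the determinant.

In a code of rates $(R_1,\ldots,R_L)$, agent $\ell$ sends a message
$B_\ell=f_\ell(\bY_\ell)$ that takes at most $2^{nR_\ell}$ values.
For $\cS\subseteq\cL$, we write $B_\cS=\{B_\ell\}_{\ell\in\cS}$ and
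$\bY_\cS=\{\bY_\ell\}_{\ell\in\cS}$. The decoder outputs
$\hat\bX=E[\bX|B_\cL]$, and the distortion of the code is the matrix
$\av{\bX-\hat\bX}$. A rate tuple achieves $\bD\succ\bzero$ if some
sequence of codes of these rates has limiting distortion
$\preceq\bD$. The closure of the set of such tuples is the
rate-distortion region $\cR(\bD)$.

Given matrices $\bD_1,\ldots,\bD_L$, we set
\begin{align}
\bJ_\cS=\bK_X^{-1}+\sum_{\ell\in\cS}
\bSig_\ell^{-1}(\bSig_\ell-\bD_\ell)\bSig_\ell^{-1},
\qquad \cS\subseteq\cL. \label{defJ}
\end{align}
The result to be proved is the following.

\begin{Theo}[{\cite[Theorem 1]{EU}}]
\label{thm:main}
For every $(R_1,\ldots,R_L)\in\cR(\bD)$, there are matrices
$\{\bD_\ell\}_{\ell\in\cL}$ such that
\begin{align}
\sum_{\ell\in\cA}R_\ell\geq
\frac12\log^+\frac{|\bJ_{\cA^c}^{-1}|}{|\bD|}
+\sum_{\ell\in\cA}\frac12\log\frac{|\bSig_\ell|}{|\bD_\ell|}
\label{rate}
\end{align}
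for all $\cA\subseteq\cL$, and
\begin{align}
\bJ_\cL^{-1}&\preceq\bD, \label{dist}\\
\bzero\preceq\bD_\ell&\preceq\bSig_\ell,\qquad \ell\in\cL. \label{box}
\end{align}
\end{Theo}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The
standing assumption
$(\bK_X^{-1}+\sum_\ell\bSig_\ell^{-1})^{-1}\preceq\bD\preceq\bK_X$
of~\cite{EU} will not be needed.

\section{Comparison with Earlier Proofs}

The proof in~\cite[Section 6]{EU} imports four theorems and uses an
interpolation to define $\bD_\ell$. The table shows what takes the
place of each ingredient here.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.50\textwidth}p{0.42\textwidth}}
\hline
Ingredient of~\cite{EU} & Replacement \\
\hline
Wagner--Anantharam bound, with $L+1$ auxiliary variables (Theorem 8)
& Chain rule for the messages, (\ref{split})\\
Conditional Cram\'er--Rao bound (Lemma 1)
& Expansion of a square, (\ref{square})\\
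Matrix entropy--Fisher information inequality (Lemma 2)
& A scalar integration by parts, Appendix~\ref{app:lemma}\\
Fisher information--MMSE identity (Lemma 3)
& Two covariances, (\ref{cov})\\
Intermediate value argument between inverse Fisher information and MMSE
& Not needed\\
\hline
\end{tabular}
\end{center}

The first and third ingredients are substantial. In particular, the
classical derivation of the third goes through the entropy power
inequality and the de Bruijn identity~\cite{Stam,DCT}. The converse
in~\cite{UEZ} uses the same Fisher information lemmas. The argument
in~\cite{WC} treats each supporting hyperplane through an extremal
inequality, which is proved by a perturbation argument, again based
on Fisher information. The proof below involves no
single-letterization, perturbation or optimization, and it relies on
no result from these papers.

Several of its ideas come from earlier work. The decomposition
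(\ref{split}) is the usual start of a CEO converse~\cite{Oohama,PTR}.
Parametrizing a code by the error in estimating each observation
from the source and the message follows~\cite{WCW,EU}, and the
orthogonality used in (\ref{gram}) also underlies
\cite[Lemma 4]{EU}. Our matrix $\hat\bV$ is, up to sign, the score
of the source given the messages; see~\cite{BHO} for the use of such
scores in distributed estimation. Thus (\ref{dist}) and
(\ref{entropy}) are instances of the inequalities of van
Trees~\cite{vT} and Efroimovich~\cite{Ef}. The reduction of the
latter to one dimension is also due to Efroimovich;
see~\cite[Remark 1]{ALPC}. Finally, successive quantile transforms
go back to~\cite{Rosenblatt,Knothe}, and Lemma~\ref{lem:quantile} is
a one-dimensional form of the transport argument of
Talagrand~\cite{Talagrand} and Cordero-Erausquin~\cite{CE}.
Rioul~\cite{Rioul} uses the same change of variables for the entropy
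power inequality. Our contribution is the resulting direct proof of
Theorem~\ref{thm:main}: we apply this argument to the code itself
and integrate by parts against a Gaussian density, so that the
posterior density is never differentiated.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Background}

We use one upper bound and one lower bound on conditional entropy.
The upper bound is the standard maximum entropy inequality.

\begin{Lem}
\label{lem:maxent}
Let $\bZ$ and $\hat\bZ$ be square-integrable random matrices with $n$
columns, where $\hat\bZ$ is a function of $T$. Then
\begin{align}
h(\bZ|T)\leq\frac n2\log\big|2\pi e\,\av{\bZ-\hat\bZ}\big|.
\end{align}
\end{Lem}

Indeed, $h(\bZ|T)\leq\sum_ih(\bZ_i-\hat\bZ_i)$, a Gaussian vector has
the largest entropy for given second moments, and $\log|\cdot|$ is
concave~\cite{CT}. The lower bound concerns a scalar variable.

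\begin{Lem}
\label{lem:quantile}
Let the scalars $Z,V$ and the vector $\bW$ be jointly Gaussian with
zero mean, and suppose that $E[VZ]=1$ and $E[V\bW]=\bzero$. Let $U$
be a function of $\bW$. Then there is a standard normal variable
$G$, which is a function of $(Z,U)$, such that $E[GV]>0$ and
\begin{align}
h(Z|U)\geq\frac12\log(2\pi e)-\log E[GV].
\end{align}
\end{Lem}

The variable $G$ is the normal quantile transform of $Z$ given $U$.
Appendix~\ref{app:lemma} contains the proof.

\subsection{Proof}
\label{sec:mainproof}

We first fix one code with $\av{\bX-\hat\bX}\preceq\bD$ and prove
(\ref{rate})--(\ref{box}) for its rates. Define
\begin{align}
\hat\bN_\ell=E[\bN_\ell|\bX,B_\ell],\qquad
\bD_\ell=\av{\bN_\ell-\hat\bN_\ell}=\bSig_\ell-\av{\hat\bN_\ell}.
\label{defD}
\end{align}
The two expressions for $\bD_\ell$ give (\ref{box}).

For a set $\cS\subseteq\cL$, let
\begin{align}
\bV=\bK_X^{-1}\bX-\sum_{\ell\in\cS}\bSig_\ell^{-1}\bN_\ell.
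\label{defV}
\end{align}
By (\ref{model}), its columns satisfy
\begin{align}
E\big[\bV_i\bX_j^\top\big]=\delta_{ij}\bI,\qquad
E\big[\bV_i\bY_{\ell,j}^\top\big]=\delta_{ij}(\bI-\bI)=\bzero,
\quad \ell\in\cS. \label{cov}
\end{align}
Since these variables are jointly Gaussian, $\bV$ is independent of
$\bY_\cS$, and therefore of $B_\cS$. Given $\bX$, the pairs
$(\bN_\ell,B_\ell)$ are independent and each $\hat\bN_\ell$ has zero
mean. Hence $\bX,\hat\bN_1,\ldots,\hat\bN_L$ are uncorrelated, and
\begin{align}
\hat\bV:=E[\bV|\bX,B_\cS]
=\bK_X^{-1}\bX-\sum_{\ell\in\cS}\bSig_\ell^{-1}\hat\bN_\ell,
\qquad \av{\hat\bV}=\bJ_\cS. \label{gram}
\end{align}
Every square-integrable function of $(\bX,B_\cS)$ has the same
correlation with $\hat\bV$ as with $\bV$. We use this fact twice.

\paragraph{The distortion constraint.}
Take $\cS=\cL$. As $\hat\bX$ is independent of $\bV$, we have
$\av{\bX-\hat\bX,\hat\bV}=\av{\bX-\hat\bX,\bV}=\bI$. Therefore
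\begin{align}
\bzero\preceq\av{\bX-\hat\bX-\bJ_\cL^{-1}\hat\bV}
=\av{\bX-\hat\bX}-\bJ_\cL^{-1}\preceq\bD-\bJ_\cL^{-1},
\label{square}
\end{align}
which is (\ref{dist}).

\paragraph{The entropy of the source given $B_\cS$.}
Now let $\cS$ be arbitrary, and let $\be_1,\ldots,\be_M$ be
orthonormal eigenvectors of $\bJ_\cS$, with eigenvalues
$\lambda_1,\ldots,\lambda_M$. Write $X_{mi}=\be_m^\top\bX_i$, and
define $V_{mi}$ and $\hat V_{mi}$ likewise. Let $X_{<mi}$ collect
the coordinates that precede $X_{mi}$ in the lexicographic order of
$(m,i)$. By (\ref{cov}), Lemma~\ref{lem:quantile} applies to
\begin{align}
Z=X_{mi},\qquad V=V_{mi},\qquad \bW=(X_{<mi},\bY_\cS),\qquad
U=(X_{<mi},B_\cS).
\end{align}
The resulting $G$ is a function of $(\bX,B_\cS)$ with $E[G^2]=1$, so
$E[GV_{mi}]=E[G\hat V_{mi}]\leq(E[\hat V_{mi}^2])^{1/2}$. It follows
that
\begin{align}
h(\bX|B_\cS)&=\sum_{m,i}h(X_{mi}|X_{<mi},B_\cS)
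\geq\sum_{m,i}\frac12\log\frac{2\pi e}{E[\hat V_{mi}^2]}
\label{chain}\\
&\geq\sum_{m}\frac n2\log\frac{2\pi e}{\lambda_m}
=\frac n2\log\big|2\pi e\,\bJ_\cS^{-1}\big| \label{entropy}
\end{align}
where (\ref{entropy}) uses Jensen's inequality and the identity
$\frac1n\sum_iE[\hat V_{mi}^2]=\lambda_m$ from (\ref{gram}).

\paragraph{The rate constraints.}
For any $\cA\subseteq\cL$,
\begin{align}
n\sum_{\ell\in\cA}R_\ell&\geq H(B_\cA|B_{\cA^c})
=I(\bX;B_\cA|B_{\cA^c})+\sum_{\ell\in\cA}H(B_\ell|\bX)
\label{split}
\end{align}
because the messages are independent given $\bX$. The terms on the
right satisfy
\begin{align}
I(\bX;B_\cA|B_{\cA^c})&=h(\bX|B_{\cA^c})-h(\bX|B_\cL)
\geq\frac n2\log\frac{|\bJ_{\cA^c}^{-1}|}{|\bD|}, \label{term1}\\
H(B_\ell|\bX)=I(\bN_\ell;B_\ell|\bX)
&=h(\bN_\ell)-h(\bN_\ell|\bX,B_\ell)
\geq\frac n2\log\frac{|\bSig_\ell|}{|\bD_\ell|} \label{term2}
\end{align}
where both lines use Lemma~\ref{lem:maxent}, and (\ref{term1}) also
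uses (\ref{entropy}) with $\cS=\cA^c$. The left side of
(\ref{term1}) is non-negative, so its $\log$ may be replaced by
$\log^+$. Substituting into (\ref{split}) gives (\ref{rate}).

\paragraph{Passage to the limit.}
If $(R_1,\ldots,R_L)\in\cR(\bD)$, there are codes with rates
$R_\ell^{(k)}\to R_\ell$ and distortions $\preceq\bD+\bI/k$. Their
matrices $\bD_\ell^{(k)}$ satisfy (\ref{rate})--(\ref{box}) for
these rates, with $\bD+\bI/k$ in place of $\bD$. By (\ref{box}),
they converge along a subsequence. The limits are non-singular,
since (\ref{term2}) gives
$|\bD_\ell^{(k)}|\geq2^{-2R_\ell^{(k)}}|\bSig_\ell|$. As
$\bJ_\cS\succeq\bK_X^{-1}$ throughout, all expressions in
(\ref{rate})--(\ref{box}) are continuous at the limit point, and the
inequalities hold there. This proves Theorem~\ref{thm:main}.

\section{Generalization of the Bound}

We now allow observations of the form
\begin{align}
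\bY_\ell=\bH_\ell\bX+\bN_\ell \label{general}
\end{align}
where $\bH_\ell$ is any matrix with $M$ columns and the columns of
$\bN_\ell$ are i.i.d.\ $\mathcal{N}(\bzero,\bI)$. In place of
(\ref{defJ}), we set
\begin{align}
\bJ_\cS=\bK_X^{-1}+\sum_{\ell\in\cS}\bH_\ell^\top(\bI-\bD_\ell)\bH_\ell.
\label{defJgen}
\end{align}
In~\cite[Theorem 9]{EU}, this model is handled by perturbing each
$\bH_\ell$ to an invertible matrix and taking a limit of regions.
The proof above never inverts the observation map, so it applies as
it stands. Because it bounds one eigendirection at a time, it also
lets us take the positive part in each direction separately.

\begin{Theo}
\label{thm:general}
For the model (\ref{general}) and every
$(R_1,\ldots,R_L)\in\cR(\bD)$, there are matrices
$\bzero\preceq\bD_\ell\preceq\bI$ such that
$\bJ_\cL^{-1}\preceq\bD$ and
\begin{align}
\sum_{\ell\in\cA}R_\ell\geq\sum_{m=1}^M\frac12
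\log^+\frac{1}{\lambda_m\big(\bD^{1/2}\bJ_{\cA^c}\bD^{1/2}\big)}
+\sum_{\ell\in\cA}\frac12\log\frac1{|\bD_\ell|} \label{rategen}
\end{align}
for all $\cA\subseteq\cL$, where $\lambda_m(\cdot)$ is the $m$th
eigenvalue.
\end{Theo}

The details are in Appendix~\ref{app:general}. The first sum on the
right of (\ref{rategen}) is at least
$\frac12\log^+(|\bJ_{\cA^c}^{-1}|/|\bD|)$, so
Theorem~\ref{thm:general} implies~\cite[Theorem 9]{EU}. A bound with
one positive part per coordinate was obtained for parallel models
in~\cite[Appendix D]{EU}, and a related use of eigenspaces appears
in~\cite{XW}.

\section{Conclusions}

We derived the Ekrem--Ulukus outer bound directly from the
definition of a code. The matrices $\bJ_\cS$ in the bound are the
second moments of the explicit random matrices $\hat\bV$, and the
distortion and rate constraints follow from two correlations with
them. The argument holds at every blocklength and for arbitrary
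observation matrices.

\appendix

\section{Proof of Lemma~\ref{lem:quantile}}
\label{app:lemma}

Let $\sigma^2=1/E[V^2]$ and $\mu=Z-\sigma^2V$. Then $V$ is
uncorrelated with $(\mu,\bW)$, and hence independent of it. Thus,
given $(\mu,\bW)$, the variable $Z$ has the
$\mathcal{N}(\mu,\sigma^2)$ density, which we call $q$. The density
$p(z|u)$ of $Z$ given $U=u$ is a mixture of such densities. It is
therefore positive, bounded and continuous in $z$, and $h(Z|U)$ is
finite.

Let $\phi$ and $\Phi$ be the standard normal density and
distribution function, and define
\begin{align}
g(z,u)=\Phi^{-1}\left(\int_{-\infty}^zp(t|u)\,dt\right),\qquad
G=g(Z,U).
\end{align}
Then $G$ is standard normal, and the derivative of $g$ in $z$ is
$g'=p/\phi(g)>0$. By Jensen's inequality,
\begin{align}
\frac12\log(2\pi e)-h(Z|U)=E\left[\log\frac{p(Z|U)}{\phi(G)}\right]
\leq\log E[g'(Z,U)].
\end{align}
It remains to check that $E[g'(Z,U)]=E[GV]$. Conditioning on
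$(\mu,\bW)$ fixes $U=u$, and integration by parts gives
\begin{align}
\int g'(z,u)\,q(z)\,dz=\int g(z,u)\,\frac{z-\mu}{\sigma^2}\,q(z)\,dz.
\label{parts}
\end{align}
To justify this, note that $G$ and $GV$ are integrable. For almost
every $(\mu,\bW)$, both $gq$ and the integrand on the right are
therefore integrable. The boundary term $gq$ then tends to zero
along suitable sequences $z\to\pm\infty$, and the left side converges
monotonically. Since $V=(Z-\mu)/\sigma^2$, averaging (\ref{parts})
over $(\mu,\bW)$ proves the lemma.

\section{Proof of Theorem~\ref{thm:general}}
\label{app:general}

Fix a code with distortion $\preceq\bD$. Replacing $\bX$ by
$\bD^{-1/2}\bX$ and $\bH_\ell$ by $\bH_\ell\bD^{1/2}$ leaves the
messages and the matrices $\bD_\ell$ of (\ref{defD}) unchanged, and
turns $\bJ_\cS$ into $\bD^{1/2}\bJ_\cS\bD^{1/2}$. We may therefore
assume that $\bD=\bI$.

In place of (\ref{defV}), take
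$\bV=\bK_X^{-1}\bX-\sum_{\ell\in\cS}\bH_\ell^\top\bN_\ell$. Its
covariances with $\bX$ and $\bY_\cS$ are as in (\ref{cov}), since
$E[\bV_i\bY_{\ell,i}^\top]=\bH_\ell^\top-\bH_\ell^\top=\bzero$. As
before, $\hat\bV=\bK_X^{-1}\bX-\sum_{\ell\in\cS}\bH_\ell^\top\hat\bN_\ell$,
and $\av{\hat\bV}$ equals (\ref{defJgen}). Hence
(\ref{square})--(\ref{term2}) hold with $\bSig_\ell=\bI$.

Let $\cS=\cA^c$, $\bZ_m=(X_{m1},\ldots,X_{mn})$ and
$\bZ_{<m}=(\bZ_1,\ldots,\bZ_{m-1})$. Summing only over $i$ in
(\ref{chain})--(\ref{entropy}), and applying
Lemma~\ref{lem:maxent} to $\bZ_m$, we get
\begin{align}
h(\bZ_m|\bZ_{<m},B_{\cA^c})\geq\frac n2\log\frac{2\pi e}{\lambda_m},
\qquad h(\bZ_m|\bZ_{<m},B_\cL)\leq\frac n2\log(2\pi e).
\end{align}
The difference of these two entropies is a mutual information, and
so is non-negative. Thus
\begin{align}
I(\bX;B_\cA|B_{\cA^c})=\sum_{m=1}^MI(\bZ_m;B_\cA|\bZ_{<m},B_{\cA^c})
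\geq\sum_{m=1}^M\frac n2\log^+\frac1{\lambda_m}.
\end{align}
Using this in place of (\ref{term1}) gives (\ref{rategen}) for the
code. Eigenvalues are continuous, so the limiting step of
Section~\ref{sec:mainproof} extends the result to all of $\cR(\bD)$.

\end{document}
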